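\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exa}[thm]{Example}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\TE}{\cT^{\infty}_{\widehat{E}}}
\newcommand{\Pirep}{\Pi_{\mathsf{rep}}}
\newcommand{\SP}{(\Sigma,\Pirep)}
\newcommand{\SPI}{(\Sigma,\Pirep,\mathsf{Id})}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
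\newcommand{\refl}{\mathsf{refl}}
\newcommand{\hrefl}{\mathsf{hrefl}}
\newcommand{\Lift}{\mathsf{Lift}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Uloc}{U_{\mathsf{loc}}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\bu}{^{\bullet}}

\title{A coherence theorem for equational extensions of type theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{conservativity, coherence, strictification, dependent type theory,
external univalence, Morita equivalence}

\begin{document}

\begin{abstract}
Bocquet has proposed to compare a weak type theory with its extensions by strict
equalities through an $\infty$-congruence, in which the new equations are present
as identifications. His method rests on a conjecture: a cofibrant second-order
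generalized algebraic theory that satisfies external univalence is weakly equivalent
to the $\infty$-congruence generated by any set of its homotopies.

We prove this conjecture, for a larger class of $\infty$-congruences, and we deduce
a necessary and sufficient condition for conservativity. An equational extension of
such a theory is a Morita equivalence if and only if it admits a $0$-truncated
$\infty$-congruence. We also prove Bocquet's conjecture on extensions by
contractible sorts, and we show that every such theory embeds, as a univalent
internal model, into a model of homotopy type theory.
\end{abstract}

\maketitle

\section{Introduction}

In a dependent type theory, strict equalities are used silently, whereas
identifications have to be transported along by hand. One would therefore like to
promote identifications to strict equalities, and one needs to know when this leaves
the theory unchanged. Hofmann~\cite{Hof95} showed that all identifications can be
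promoted at once, given function extensionality and Uniqueness of Identity Proofs
(UIP). Kapulkin and Li~\cite{KLi25} strengthened this to a Morita equivalence in the
sense of Isaev~\cite{Isa18}, and Spadetto~\cite{Spa25} obtained a version for
judgements about h-sets in theories with weak computation rules. Without UIP the
answer depends on the equations. Comparison theorems are available for particular
theories, such as Isaev's theorem on unit types, the elimination of reversals from
cubical type theories~\cite{CS26}, and the internal language
theorems~\cite{KS19,NU22,Che25,Mar26,Pet26}.

Bocquet~\cite{Boc23a} proposed a method for all theories at once. It is formulated
for second-order generalized algebraic theories (SOGATs), the class of type theories
isolated by Uemura~\cite{Uem23}. Let $\cT$ be a SOGAT with a notion of homotopy on
each sort, let $E$ be a set of homotopies, and let $\cT_E$ be the theory in which
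they become strict equalities. Bocquet adjoins to $\cT$ an outer layer of identity
types and freely lifts the homotopies of $E$ to it. The result $\TE$ plays the role
of the $\infty$-congruence generated by $E$. Its identifications are formal
composites of the equations, like the composites of associators and unitors in Mac
Lane's coherence theorem~\cite{ML63}.

The main result of~\cite{Boc23a} derives the conservativity of $\cT\to\cT_E$ from two
hypotheses. One is that $\TE$ is $0$-truncated, which corresponds to the commutativity
of all formal diagrams. The other is that $\cT\to\TE$ is a weak equivalence, so that
the outer identity types add nothing to $\cT$. The second hypothesis is conjectured
there to hold for every $E$, as soon as $\cT$ is cofibrant (for instance, presented
without equations) and satisfies external univalence. External univalence expresses
that every operation respects homotopies. It holds for the standard weak type
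theories~\cite{Boc22}.

We prove this conjecture. Bocquet's criterion thereby becomes unconditional. It is
not a necessary condition (Example~\ref{exa:setoid}), because $\TE$ may contain loops
that are harmless. However, our proof applies to a wider class of $\infty$-congruences,
in which one can also adjoin elements of contractible sorts and lift homotopies that
were created along the way. For this class we prove the converse. Thus \emph{every}
conservative equational extension of such a theory is explained by a coherence
theorem of Mac Lane's kind.

Two difficulties stand in the way of the conjecture. The outer identity types are
strictly stable under substitution, while those given by external univalence are only
weakly stable, so we cannot interpret the former as the latter. Moreover, we do not
know in advance that the terms of an $\infty$-congruence $\cC$ respect the homotopies
of $\cT$, and this obstructs the obvious logical relations at binders. We work in
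simplicial presheaves over the comma category of $\cT\to\cC$, where a context of
$\cC$ and a context of $\cT$ vary side by side, each with its own notion of
equivalence. There we use a logical predicate on the terms of $\cC$ that says,
coherently, that a term comes from $\cT$ after the contexts are extended by
contractible types. No normalization is involved, and the operations of $\cT$ are
never inspected.

Several ingredients are known. We use gluing as
in~\cite{Shu15,KHS19,BKS23}, and we obtain strict stability by making choices over
generic premises as in~\cite{KL21,LW15}. Simplicial presheaves serve for
strictification in~\cite{KS19,NU22}, and we rely on Shulman's
universes~\cite{Shu19}. Bocquet anticipated that his conjecture would need gluing in
an $\infty$-topos~\cite[\S9.2]{Boc23a}, and his strict Rezk completions for homotopy
type theory~\cite{Boc23b} are related to Theorem~\ref{thm:strict}(2). The new
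ingredients are the comma category and the predicate built over it.

We keep the cofibrancy hypothesis of the conjecture, and our metatheory is classical.
We characterize conservativity in general; verifying the criterion for a given set of
equations remains a separate task.

\subsection*{Outline of the paper}

Section~\ref{sec:background} recalls the framework. In Section~\ref{sec:cong} we
define $\infty$-congruences and state the two main theorems. In both, $\cT$ is a
cofibrant SOGAT that satisfies external univalence.

\begin{thm*}[Simplified statement of Theorem~\ref{thm:embedding}]
For every $\infty$-congruence $\cC$ on $\cT$, the morphism $\cT\to\cC$ is a weak
equivalence. In particular, \cite[Conjecture~6.3]{Boc23a} holds.
\end{thm*}

\begin{thm*}[Simplified statement of Theorem~\ref{thm:coherence}]
The extension $\cT\to\cT_E$ is a Morita equivalence if and only if some
$\infty$-congruence for $E$ is $0$-truncated relative to $\cT$. It suffices to test
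a single one, which can be constructed from $\cT$ and $E$.
\end{thm*}

Section~\ref{sec:local} studies presheaves on a category of fibrant objects, and
Section~\ref{sec:gluing} proves the first theorem. In Section~\ref{sec:contractible}
we deduce the conjecture on extensions by contractible
sorts~\cite[Conjecture~5.6]{Boc23a}. We also obtain the cofibrant cases of the
strictification and embedding conjectures of~\cite[\S9]{Boc22}; strictification was
known for first-order theories without equations~\cite{Boc21,Boc22}.
Section~\ref{sec:coherence} proves the second theorem, and
Section~\ref{sec:future} lists some questions.

\section{Background}\label{sec:background}

\subsection{Metatheory and notations}

We work in ZFC with arbitrarily large inaccessible cardinals. In particular we do not
distinguish between split and non-split surjections. Dependent sums and products are
written $(a:A)\times B(a)$ and $(a:A)\to B(a)$. Weakenings are left implicit.

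\subsection{Second-order generalized algebraic theories}

We follow~\cite{Boc23a}. A \emph{$\SP$-CwF} is a category with families with a second
presheaf of \emph{representable} types, which maps to the presheaf of types. Types and
representable types both have $\One$- and $\Sigma$-types, and there is a type
$\Pi(A,B)$ whenever $A$ is representable. These type formers are stable under
substitution and have strict $\beta$- and $\eta$-rules. Morphisms preserve all
structure strictly. A morphism is a \emph{trivial fibration} if its actions on types,
representable types and terms are surjective.

A \emph{SOGAT} is a $\SP$-CwF obtained from the initial one by freely adding types
and representable types (the \emph{generating sorts}), terms, and equations between
terms. It is \emph{cofibrant} if it has the lifting property against trivial
fibrations, as is the case when no equations are added. Every type of a SOGAT is built
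in a unique way from substituted generating sorts $S(\sigma)$ by the type
formers~\cite[Proposition~4.8]{Boc23a}. SOGATs are contextual, as are the other freely
generated CwFs below. Each context is thus isomorphic to $1.A$ for a closed type $A$,
and we treat substitutions as terms.

\begin{prop}[{\cite[\S6.2]{Boc23a}}]\label{prop:ext}
For every SOGAT $\cD$ there is a $\SP$-CwF $\cD^1$ with extensional equality types
and a morphism $L:\cD\to\cD^1$ that is bijective on terms.
\end{prop}

One can take for $L$ a strictification of the Yoneda embedding. We fix a choice.

\subsection{Identity types}

Identity types $x\simeq y$ are always weak. They have a term $\refl$ and a
Paulin-Mohring eliminator. That is, for a type $P$ over
$\Sing(x)\triangleq(y:A)\times(x\simeq y)$ and a term $d:P(x,\refl)$, there are terms
\[ \J(d,z):P(z)\quad\text{for }z:\Sing(x),\qquad\qquad
   \J_\beta(d):\J(d,(x,\refl))\simeq d. \]
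A type $A$ is \emph{contractible} if there are a term $a:A$ and, in the context
extended by $z:A$, a term of $a\simeq z$. We take \emph{function extensionality} to
be an operation giving an identification $\lambda a.(f(a),\refl)\simeq u$ for all
$f:\Pi(A,B)$ and $u:(a:A)\to\Sing(f(a))$. It has the usual consequences: $\Pi(A,-)$
preserves contractible types, and commutes with identity types up to equivalence.
Identity types of representable types need not be representable.

A \emph{$\SPI$-CwF} is a $\SP$-CwF with identity types and function extensionality,
all strictly stable under substitution. The CwFs $\cD^1$ are examples. We speak of
\emph{weakly stable} identity types if, instead, each type has an identity type with a
reflexivity term, and these admit $\J$ and $\J_\beta$ after every substitution. Function
extensionality is then only required to exist in each case.

\begin{prop}[{\cite[\S5]{Ber18}, \cite[\S5]{OS26}}]\label{prop:cfo}
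A contextual CwF with $\One$, $\Sigma$ and weakly stable identity types is a category
of fibrant objects in the sense of Brown~\cite{Bro73}. The fibrations are the maps
isomorphic to projections $\Gamma.A\to\Gamma$, and the weak equivalences are the
homotopy equivalences. A projection is acyclic exactly when $A$ is contractible.
\end{prop}

\subsection{External univalence and equational extensions}

\emph{Homotopy relations} on a SOGAT consist of a type $x\sim y$ over
$x,y:S(\sigma)$ and a term $\hrefl:x\sim x$, for each generating sort $S$. The SOGAT
satisfies \emph{external univalence} if it has weakly stable identity types with
function extensionality for which the types $(y:S(\sigma))\times(x\sim y)$ are
contractible.

\emph{From now on, $\cT$ is a cofibrant SOGAT that satisfies external univalence.}

The homotopy relations of $\cT$ are themselves weakly stable identity types. We choose
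an identity type for every other type of $\cT$, and write all of them as $x\sim y$.
Their terms are called \emph{homotopies}. We reserve $\simeq$ and the word
\emph{identification} for $\SPI$-CwFs.

A morphism $F:\cT\to\cD$ of $\SP$-CwFs is a \emph{weak equivalence} if, for every type
$\Gamma\vdash S(\sigma)$ of $\cT$ with $S$ a generating sort and every term $t$ of
$F(S(\sigma))$, there are a term $\Gamma\vdash t_0:S(\sigma)$ of $\cT$ and a homotopy
$Ft_0\sim t$ in $\cD$. When $\cD$ is a SOGAT, $F$ is then called a \emph{Morita
equivalence}.

Let $E$ be a set of homotopies $\Gamma\vdash p:x\sim y$ in substituted generating
sorts of $\cT$. The \emph{equational extension} $\cT_E$ is obtained by adding the
equations $x=y$ and $p=\hrefl$ for each of them.

\subsection{Instances}

Let $F:\cT\to\cD$ be a morphism of $\SP$-CwFs. An \emph{instance} of a type
$\Theta\vdash A$ of $\cT$ is a type $A[\tau]\triangleq(FA)[\tau]$ of $\cD$, where
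$\tau:d\to F\Theta$ is arbitrary. We regard $A$ and $\tau$ as part of the data. A
homotopy in $A[\tau]$ is a term of the corresponding instance of $\sim$.

Any construction made in $\cT$ over a generic context applies to instances. Thus
homotopies can be composed and inverted. A homotopy $h:\tau\sim\tau'$ gives transports
$h_*:A[\tau]\to A[\tau']$ and $h^*:A[\tau']\to A[\tau]$, which respect homotopies and
are inverse up to homotopy. Arbitrary terms of $\cD$ need not respect homotopies.

\begin{lem}\label{lem:instances}
Let $A[\tau]$ be an instance of a representable type and let $B[\upsilon]$ be an
instance over $d.A[\tau]$. Then their $\Pi$-type is an instance. If $B$ is
representable, their representable $\Sigma$-type is an instance of a representable
type.
\end{lem}
\begin{proof}
Let $\Theta$ and $\Theta'$ be the contexts of $A$ and $B$. Form the $\Pi$- or
$\Sigma$-type of $A(\theta)$ and $B(u(a))$ in $\cT$, over the context
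$(\theta:\Theta,\ u:A(\theta)\to\Theta')$, and substitute $(\tau,\lambda a.\upsilon)$.
\end{proof}

\begin{lem}\label{lem:alltypes}
If $F$ is a weak equivalence, then for every type $\Gamma\vdash A$ of $\cT$, every
term of $FA$ is homotopic to the image of a term of $A$.
\end{lem}
\begin{proof}
We use induction on the number of type formers in $A$. Generating sorts are covered by
the hypothesis and $\One$ is trivial. For $(a,b):F\Sigma(A,B)$, find
$h:Fa_0\sim a$ and then $Fb_0\sim h^*b$ with $b_0:B(a_0)$. These combine to
$F(a_0,b_0)\sim(a,b)$. For $\Pi(A,B)$, apply the induction hypothesis over $\Gamma.A$
and use the function extensionality of $\cT$.
\end{proof}

\section{\texorpdfstring{$\infty$}{Infinity}-congruences}\label{sec:cong}

\subsection{Definitions}

Let $\cC$ be a $\SPI$-CwF with a morphism $\cT\to\cC$. For terms $x,y$ of an instance,
$\J$ gives a map $\varphi:(x\simeq y)\to(x\sim y)$ with
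$\varphi(\refl)\simeq\hrefl$. For $p:x\sim y$ we put
\[ \Lift(p)\triangleq(q:x\simeq y)\times(\varphi(q)\simeq p). \]
Let $\cT^\infty$ be the initial $\SPI$-CwF under $\cT$.

\begin{defi}\label{def:cong}
An \emph{$\infty$-congruence} on $\cT$ is a $\SPI$-CwF $\cC$ obtained from
$\cT^\infty$ by a transfinite sequence of free extensions of the following two kinds,
each over an arbitrary context of the previous stage.
\begin{enumerate}
\item[(a)] Adjoin a term of an instance of a contractible type of $\cT$.
\item[(b)] \emph{Mark} a homotopy $p$ in an instance, that is, adjoin the two terms
  which state that $\Lift(p)$ is contractible.
\end{enumerate}
We write $F:\cT\to\cC$ for the canonical morphism.
\end{defi}

Bocquet's $\TE$ is the $\infty$-congruence obtained by marking the homotopies in $E$.

\begin{lem}\label{lem:generation}
In an $\infty$-congruence, every representable type is an instance of a representable
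type of $\cT$, and every type is built from instances by $\One$, $\Sigma$, $\Pi$ and
$\simeq$.
\end{lem}
\begin{proof}
Keep all contexts, the types and representable types just described, and all their
terms. By Lemma~\ref{lem:instances} this is a sub-$\SPI$-CwF. It contains the
generators, so its inclusion has a section.
\end{proof}

\subsection{The embedding theorem}

Given $F:\cT\to\cD$, a \emph{cylinder} over $\Gamma\in\cT$ is a context
$F\Gamma.K_1\dots K_n$ of $\cD$ in which each $K_i$ is an instance of a contractible
type of $\cT$.

\begin{thm}\label{thm:embedding}
Let $\cC$ be an $\infty$-congruence on $\cT$, let $\Gamma\vdash A$ be a type of $\cT$,
and let $c\in\cC$ be a cylinder over $\Gamma$. For every term $c\vdash t:FA$ there are
a term $\Gamma\vdash t_0:A$ of $\cT$ and a homotopy $Ft_0\sim t$ over $c$. In
particular, $F:\cT\to\cC$ is a weak equivalence.
\end{thm}

\subsection{The coherence theorem}

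\begin{defi}\label{def:forE}
An \emph{$\infty$-congruence for $E$} is an $\infty$-congruence $\cC$ in which
$\Lift(p)$ is inhabited for every $p\in E$, together with a morphism
$G:\cC\to\cT_E^1$ of $\SPI$-CwFs under $\cT$. It is \emph{complete} if moreover:
\begin{enumerate}
\item[(C1)] for every instance $Y$ of a contractible type of $\cT$, every term of $GY$
  is the image of a term of $Y$;
\item[(C2)] $\Lift(p)$ is contractible for every homotopy $p:x\sim y$ in $\cC$ such
  that $Gx=Gy$ and $Gp=\hrefl$.
\end{enumerate}
\end{defi}

\begin{con}\label{con:complete}
A complete $\infty$-congruence for $E$ always exists. Start from
$\cT^\infty\to\cT^1_E$. Adjoin a term for every lifting problem in (C1), sending it to
the prescribed term, and mark every homotopy that occurs in (C2). The morphism $G$
extends to the marks, because $\Lift(\hrefl)$ is a singleton in the presence of
equality reflection. Repeat this $\omega$ times. Every context, type and term of the
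colimit occurs at a finite stage, so (C1) and (C2) hold. The homotopies in $E$ are
covered by (C2).
\end{con}

Following~\cite{Boc23a}, we say that $\cC$ is \emph{$0$-truncated relative to $\cT$}
if, for every $\Gamma\in\cT$, every loop $q:x\simeq x$ in any type over $F\Gamma$ is
identified with $\refl$.

\begin{thm}\label{thm:coherence}
Let $\cC$ be any complete $\infty$-congruence for $E$. The following are equivalent.
\begin{enumerate}
\item The extension $\cT\to\cT_E$ is a Morita equivalence.
\item Formal diagrams commute in $\cC$: for every loop $q:x\simeq x$ in an instance
  over a context $F\Gamma$, there is an identification $\varphi(q)\simeq\hrefl$.
\item $\cC$ is $0$-truncated relative to $\cT$.
\item Some $\infty$-congruence for $E$ is $0$-truncated relative to $\cT$.
\end{enumerate}
In particular, if $\TE$ is $0$-truncated relative to $\cT$, then $\cT\to\cT_E$ is a
Morita equivalence.
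\end{thm}

The last statement is~\cite[Theorem~6.6]{Boc23a} without its conjectural hypothesis.
Its converse fails, so some enlargement of $\TE$ is needed.

\begin{exa}\label{exa:setoid}
Let $\cT$ be the theory of setoids: it has a sort $S$ and a sort $x\sim y$ over it,
with operations for reflexivity, symmetry and transitivity, and the homotopy relation
on $x\sim y$ is $\One$. Add constants $a:S$ and $p:a\sim a$, and let $E=\{p\}$. Then
$\cT\to\cT_E$ only identifies proofs of $\sim$. It is surjective on terms, hence a
Morita equivalence. Now interpret $S$ as a circle in Kan complexes, $\sim$ as its path
space, and $p$ as the generating loop. Since $\varphi$ is then an equivalence, the
interpretation extends to $\TE$, and it sends the lift of $p$ to an essential loop.
So $\TE$ is not $0$-truncated relative to $\cT$.
\end{exa}

\section{Local maps of presheaves}\label{sec:local}

Let $\cB$ be a small category of fibrant objects. We use three facts
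from~\cite{Bro73}.
\begin{enumerate}
\item[(B1)] Every weak equivalence factors as a section of an acyclic fibration
  followed by an acyclic fibration.
\item[(B2)] Weak equivalences are stable under pullback along fibrations.
\item[(B3)] The fibrations onto a fixed object form a category of fibrant objects.
\end{enumerate}

Let $\cX$ be the $\infty$-category of presheaves of spaces on $\cB$, with Yoneda
embedding $\y$. For a map $X\to B$ and a point $\beta:\y b\to B$, let $X_\beta$ be the
fibre of $X(b)\to B(b)$ over $\beta$. It is the space of sections of $\beta^*X$.

\begin{defi}
A map $X\to B$ is \emph{local} if $X_\beta\to X_{\beta w}$ is an equivalence for all
$\beta:\y b\to B$ and all weak equivalences $w:b'\to b$. It is \emph{modal} if this
holds whenever $w$ is an acyclic fibration. A map is \emph{connected} if it is left
orthogonal to the modal maps. A map is a \emph{$\cB$-fibration} if each of its
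pullbacks to a representable is of the form $\y e$ for a fibration $e$.
\end{defi}

Local maps are closed under composition, pullback, and the formation of fibrewise path
spaces. The modal maps are those of a modality~\cite{RSS20}. The next lemmas are close
to the theory of \'etale maps and modal fibrations~\cite{CR21,Mye22} and to Cisinski's
results on localizations of slices~\cite[\S7.6]{Cis19}. We prove them directly.

\begin{lem}\label{lem:modality}
Connected and modal maps form a factorization system that is stable under pullback.
\end{lem}
\begin{proof}
The modal maps are those right orthogonal to the maps $\y p$, for $p$ an acyclic
fibration. By~\cite[Proposition~5.5.5.7]{Lur09} we get a factorization system. Its
left class is the least \emph{saturated} class containing the $\y p$, where saturated
means closed under composition, pushouts and colimits of arrows. Colimits in $\cX$ are
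universal. Hence a map is connected if its pullbacks to representables are, since it is
their colimit. It follows that every pullback of $\y p$ is connected. By universality
again, the maps all of whose pullbacks are connected form a saturated class.
\end{proof}

We call the second map of the factorization the \emph{modal factor}. Let
$\Loc(B)\subseteq\cX_{/B}$ be the full subcategory of local maps. A map $f:B'\to B$ is
\emph{invariant} if $f^*:\Loc(B)\to\Loc(B')$ is an equivalence. A local map then has
the same space of sections over $B$ and over $B'$. Invariant maps satisfy
$2$-out-of-$3$.

\begin{lem}\label{lem:descent}
Connected maps are invariant. Hence so are their sections, and the maps $\y w$ for $w$
a weak equivalence.
\end{lem}
\begin{proof}
The functor $B\mapsto\cX_{/B}$ sends colimits to limits~\cite[\S6.1.3]{Lur09}. So does
$\Loc$, because locality is tested at points and every point of a colimit comes from
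some object of the diagram. The invariant maps are therefore a saturated class.

Let $p:b'\to b$ be an acyclic fibration. The $\infty$-category $\Loc(\y b)$ consists of
the presheaves on $\cB/b$ that invert weak equivalences. Composition with $p$ and
pullback along $p$ are adjoint functors between $\cB/b'$ and $\cB/b$. The counit
consists of acyclic fibrations and the unit of sections of acyclic fibrations. By
$2$-out-of-$3$, both functors preserve weak equivalences. They thus induce inverse
equivalences between $\Loc(\y b)$ and $\Loc(\y b')$. The last claims follow from
$2$-out-of-$3$ and (B1).
\end{proof}

\begin{lem}\label{lem:pilocal}
If $f:W\to B$ is local or a $\cB$-fibration, then $\Pi_f$ sends $\Loc(W)$ into
$\Loc(B)$.
\end{lem}
\begin{proof}
The space $(\Pi_fX)_\beta$ consists of the sections of $X$ over $\beta^*W$. So we may
assume $B=\y b$, and it suffices to show that $w^*W\to W$ is invariant for every weak
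equivalence $w:b'\to b$. For a $\cB$-fibration, this follows from (B2) and
Lemma~\ref{lem:descent}.

Let $f$ be local. By (B1) there are two cases. If $w$ is an acyclic fibration, then
$w^*W\to W$ is connected. If $w$ is a section of an acyclic fibration $p:b\to b'$, then
$W\simeq p^*W'$ for some $W'$ by Lemma~\ref{lem:descent}. The map $w^*W\to W$ is then
a section of the connected map $p^*W'\to W'$.
\end{proof}

\begin{lem}\label{lem:factorlocal}
The modal factor of a $\cB$-fibration is local.
\end{lem}
\begin{proof}
Write $M(e)\to\y b$ for the modal factor of $\y e$, where $e:d\to b$ is a fibration.
Modal factors commute with pullback. By (B1), it therefore suffices to show that
$M(e)_{\mathrm{id}}\to M(e)_w$ is an equivalence when $w$ is a section of an acyclic
fibration $p:b\to b'$.

As a functor on fibrations onto $b$, $M$ inverts acyclic fibrations. By (B3) and (B1)
it inverts all weak equivalences. The map $(\mathrm{id},e):d\to d\times_{b'}b$ over $b$
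is one, being a section of an acyclic fibration. Hence $M(e)\simeq p^*Y$ with
$Y=M(pe)$. The map under consideration becomes the restriction
$Y_p\to Y_{\mathrm{id}}$ along $w$. This is a retraction of
$Y_{\mathrm{id}}\to Y_p$, which is an equivalence because $Y$ is modal.
\end{proof}

\begin{lem}\label{lem:piconn}
Let $e:d\to b$ be a fibration. Suppose that for every pullback $e':d'\to b'$ of $e$ and
every acyclic fibration $p$ onto $d'$, the object $\Pi_{\y e'}(\y p)$ is represented by
an acyclic fibration onto $b'$. Then $\Pi_{\y e}:\cX_{/\y d}\to\cX_{/\y b}$ preserves
connected maps.
\end{lem}
\begin{proof}
For $\beta:b'\to b$ with pullback $\beta^+:d'\to d$, we have
$(\Pi_{\y e}X)_\beta=X_{\beta^+}$. So $\Pi_{\y e}$ preserves colimits, and it suffices
to consider a generator $\y p:\y u'\to\y u$ over $\y d$. A point of $\Pi_{\y e}(\y u)$
consists of some $\beta$ and a map $d'\to u$ over $d$. The pullback of
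$\Pi_{\y e}(\y u')$ along this point is $\Pi_{\y e'}$ applied to the pullback of $p$ to
$d'$. By hypothesis, it is connected over $\y b'$.
\end{proof}

\section{Gluing over the comma category}\label{sec:gluing}

In this section, $\cC$ is a contextual $\SPI$-CwF and $F:\cT\to\cC$ is a morphism of
$\SP$-CwFs. We construct a $\SPI$-CwF $\cG$ over $\cC$ and lift $F$ to it. When $\cC$
is an $\infty$-congruence, the lift will extend to a section of $\cG\to\cC$.

\subsection{The comma category}

Let $\cB$ be the category of triples $(c,\Gamma,s)$ with $c\in\cC$, $\Gamma\in\cT$ and
$s:c\to F\Gamma$. A morphism $(c',\Gamma',s')\to(c,\Gamma,s)$ is a pair $(v,u)$ with
$sv=(Fu)s'$. We call it a fibration, or a weak equivalence, if both $v$ and $u$ are in
the sense of Proposition~\ref{prop:cfo}. Note that $F$ need not preserve weak
equivalences.

\begin{lem}
$\cB$ is a category of fibrant objects.
\end{lem}
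\begin{proof}
The terminal object and pullbacks of fibrations are computed componentwise, since $F$
preserves them. All axioms other than factorization follow. Given $(v,u)$ as above,
factor $u$ as a weak equivalence $j:\Gamma'\to\Gamma''$ followed by a fibration. Then
factor $(v,(Fj)s'):c'\to c\times_{F\Gamma}F\Gamma''$ as a weak equivalence
$c'\to c''$ followed by a fibration. With the induced map $c''\to F\Gamma''$, this
gives the required factorization of $(v,u)$.
\end{proof}

For $c\in\cC$ and $\Gamma\in\cT$ we have presheaves of sets on $\cB$,
\[ (Nc)(c',\Gamma',s')=\cC(c',c),\qquad (H\Gamma)(c',\Gamma',s')=\cT(\Gamma',\Gamma). \]
They are represented by $(c,1,!)$ and $(F\Gamma,\Gamma,\mathrm{id})$. Restricting along
the two projections of $\cB$ also gives presheaves $\Tm_\cC\to\Ty_\cC$ and
$\Tm_\cT\to\Ty_\cT$. Applying $F$ and then substituting $s$ defines maps
$H\Gamma\to NF\Gamma$, $\Ty_\cT\to\Ty_\cC$ and $\Tm_\cT\to\Tm_\cC$, all written
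$\varepsilon$.

We write $A^\cC$ for the fibre of $\Tm_\cC$ over $A:\Ty_\cC$. For $A:\Ty_\cT$, we write
$A^\cT$ for the fibre of $\Tm_\cT$ and abbreviate $(\varepsilon A)^\cC$ to $A^\cC$.

\begin{lem}\label{lem:comma}\hfill
\begin{enumerate}
\item $\Tm_\cC\to\Ty_\cC$ is a $\cB$-fibration. It is connected over the subpresheaf of
  contractible types.
\item For $\Gamma\vdash A$ in $\cT$, the map $\varepsilon:A^\cT\to A^\cC$ over $H\Gamma$
  is a $\cB$-fibration. It is connected if $A$ is contractible.
\item Let $\Gamma\vdash A$ be representable and $\Gamma.A\vdash B$. Over $H\Gamma$,
  application gives isomorphisms
  \[ \Pi(A,B)^\cT\cong\bigl((a:A^\cT)\to B^\cT(a)\bigr),\qquad
     \Pi(A,B)^\cC\cong\bigl((a:A^\cT)\to B^\cC(\varepsilon a)\bigr), \]
  and the dependent product along $A^\cT$ preserves connected maps.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The pullback along a type $A$ at stage $(c,\Gamma,s)$ is represented by the
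projection from $(c.A,\Gamma,s)$.

(2) The map is represented by
$(F(\Gamma.A),\Gamma.A,\mathrm{id})\to(F(\Gamma.A),\Gamma,Fp)$, where
$p:\Gamma.A\to\Gamma$ is the projection.

(3) Take a point of $H\Gamma$ at stage $b=(c,\Delta,s)$, and substitute $A$ and $B$
accordingly. The pullback of $A^\cT$ is represented by $b.A=(c.A[s],\Delta.A,s^+)$,
where $s^+$ extends $s$ by the variable. At this point, both sides of the first
isomorphism are the terms of $B$ over $\Delta.A$. Both sides of the second are the
terms of $B[s^+]$ over $c.A[s]$.

An acyclic fibration onto $b.A$ is, up to isomorphism, the projection from some
$(c.A[s].K,\ \Delta.A.K',\ (s^+,k))$. Here $K$ and $K'$ are contractible, and
$k(a,z):K'[s^+]$ for $z:K$. By the universal property of $\Pi$-types, which $F$
preserves, its dependent product is represented by
\[ \bigl(c.\Pi(A[s],K),\ \Delta.\Pi(A,K'),\ f\mapsto(s,\lambda a.k(a,f(a)))\bigr). \]
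This is acyclic over $b$, by function extensionality in $\cC$ and in $\cT$. So
Lemma~\ref{lem:piconn} applies.
\end{proof}

\subsection{The glued model}

Let $\cE$ be the category of simplicial presheaves on $\cB$ with the injective model
structure. It is a right proper simplicial model category that presents $\cX$, and its
cofibrations are the monomorphisms. Pullbacks of fibrations, and dependent products of
fibrations along fibrations, are fibrations and present the same operations in $\cX$.
Maps between presheaves of sets are fibrations, because $\pi_0$ inverts trivial
cofibrations. We apply the terminology of Section~\ref{sec:local} to maps of $\cE$.

Fix a large enough inaccessible cardinal $\kappa$, and call sets \emph{small} if they
have cardinality less than $\kappa$. A \emph{family} is a fibration of $\cE$ with small
fibres. It is \emph{contractible} if it is a trivial fibration, and it then has a
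section. Families are closed under sums, products and fibrewise path spaces $\Path$.
By~\cite[Theorem~5.22 and \S8]{Shu19}, there is a family over an object $U$ of which
every family is a pullback. Locality is a condition on the vertices of the base. So
there is a subobject $\Uloc\subseteq U$ such that a map into $U$ classifies a local
family exactly when it factors through $\Uloc$.

We use the extensional internal language of $\cE$. By the proof of
Lemma~\ref{lem:comma}(1), a function $A^\cC\to\Ty_\cC$ at stage $(c,\Gamma,s)$ is the
same as a type over $c.A$, and likewise for terms. Thus all operations of $\cC$ are
available internally as operations on $\Ty_\cC$ and $\Tm_\cC$. The same holds for the
type formers of $\cT$.

\begin{con}\label{con:glued}
A context of $\cG$ is a pair $(c,W)$, where $c\in\cC$ and $W$ is a small object of
$\cE$ with a map to $Nc$. Morphisms are commutative squares. A type over $(c,W)$ is a
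type $c\vdash A$ together with a function $A\bu:A^\cC\to\Uloc$ defined over $W$.
Representable types are defined in the same way, with $A$ representable. A term is a
term $c\vdash a:A$ together with a section $a\bu:A\bu(a)$ over $W$. The extended
context is $(c.A,W.\widetilde A)$, where
\[ \widetilde A\triangleq(a:A^\cC)\times A\bu(a). \]

We define each operation of $\cG$ once, over the object of $\cE$ formed by its
premises, and over the corresponding operation of $\cC$. For example, the premises of
$\Sigma$ are $A:\Ty_\cC$, $A\bu:A^\cC\to\Uloc$, $B:A^\cC\to\Ty_\cC$ and
$B\bu:((a,a\bu):\widetilde A)\to B(a)^\cC\to\Uloc$. For a type former, we give a local
family and choose a classifying map for it. The operation in an arbitrary context is
obtained by precomposition, so it is strictly stable under substitution. We put
$\One\bu\triangleq1$ and
\begin{align*}
\Sigma(A,B)\bu(a,b)&\triangleq(a\bu:A\bu(a))\times B\bu((a,a\bu),b),\\
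\Pi(A,B)\bu(f)&\triangleq(a:A^\cC)\to(a\bu:A\bu(a))\to B\bu((a,a\bu),f(a)).
\end{align*}
The last family is local by Lemma~\ref{lem:comma}(1) and both cases of
Lemma~\ref{lem:pilocal}. The $\beta$- and $\eta$-rules are inherited from $\cE$. So
$\cG$ is a $\SP$-CwF and the projection $\cG\to\cC$ is a morphism.
\end{con}

A type $(A,A\bu)$ of $\cG$ is \emph{thin} if the family $A\bu$ is contractible. Every
term of $A$ then lifts to $\cG$.

\subsection{Identity types in the glued model}

\begin{lem}\label{lem:extend}
Let $i:B'\to B$ be a section of a connected map of $\cE$, and let $X$ be a local family
over $B$. Every section of $X$ over $B'$ extends strictly to a section over $B$.
\end{lem}
\begin{proof}
Restriction of simplicial sets of sections is a Kan fibration because $i$ is a
monomorphism. It is a weak equivalence by Lemma~\ref{lem:descent}. So it is surjective
on vertices.
\end{proof}

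\begin{prop}\label{prop:id}
$\cG$ is a $\SPI$-CwF and $\cG\to\cC$ is a morphism of $\SPI$-CwFs. Moreover:
\begin{enumerate}
\item the types $\Sing(x)$ are thin;
\item thin types are closed under substitution, isomorphism, $\Sigma$, $\Pi(A,-)$ and
  identity types;
\item if $A$ and $\Sigma(A,B)$ are thin, then so is $B$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Transport.} Work over the premises $A,A\bu,x$ and $x\bu:A\bu(x)$. By
Lemma~\ref{lem:comma}(1), $\Sing(x)^\cC$ is connected over them, and it has the section
$(x,\refl)$. Lemma~\ref{lem:extend} gives
\[ \tr(q,x\bu):A\bu(y)\quad\text{for }(y,q):\Sing(x)^\cC,
   \qquad\tr(\refl,x\bu)=x\bu. \]
Now view $\tr(q,-):A\bu(x)\to A\bu(y)$ as a map of local families over $A,A\bu,x,y,q$.
It restricts to the identity along the invariant map $(x,\refl)$, so it is an
equivalence.

\emph{Formation and introduction.} For displayed endpoints $x\bu$ and $y\bu$, put
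\[ (x\simeq y)\bu(q)\triangleq\Path_{A\bu(y)}(\tr(q,x\bu),y\bu). \]
This family is local. Let $\refl\bu$ be the constant path. The family
$\Sing(x)\bu(y,q)$ is the space of paths out of $\tr(q,x\bu)$, so it is contractible.
This proves (1). Statement (2) is clear from the formulas, and (3) follows from
$2$-out-of-$3$. These arguments apply over objects of premises as well.

\emph{Elimination.} Add to the premises a motive $(P,P\bu)$ and a term $(d,d\bu)$ of
its value $(P_0,P_0\bu)$ at the base point $z_0=(x,\refl)$,
$z_0\bu=(x\bu,\refl\bu)$. The family
\[ \bigl(u:P_0\bu(\J(d,z_0))\bigr)\times\Path\bigl(\tr(\J_\beta(d),u),d\bu\bigr) \]
is a homotopy fibre of an equivalence. Choose a section $(u,\J_\beta\bu)$ of it. The
object $(z:\Sing(x)^\cC)\times\Sing(x)\bu(z)$ is connected over the premises, with
section $(z_0,z_0\bu)$. By Lemma~\ref{lem:extend}, $u$ extends to a section
\[ \J\bu(z,z\bu):P\bu((z,z\bu),\J(d,z)). \]
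Since $\J\bu(z_0,z_0\bu)=u$ strictly, $\J_\beta\bu$ has the type required for the
computation rule.

\emph{Function extensionality.} By (1) and (2), the family displayed over the
conclusion of this operation is contractible. Choose a section over the premises.
\end{proof}

\subsection{Lifting the theory}

We want to interpret a type $A$ of $\cT$ by the modal factor of
$\varepsilon:A^\cT\to A^\cC$. This only determines $A\bu$ up to equivalence. To make
strictly compatible choices we glue a second time and use cofibrancy.

Consider the CwF whose contexts are triples $(\Gamma,W,R)$, where $\Gamma\in\cT$,
$(F\Gamma,W)\in\cG$, and $R$ is a small object over $H\Gamma\times_{NF\Gamma}W$. A type
is a triple $(A,A\bu,A^r)$, where $\Gamma\vdash A$, the pair $(FA,A\bu)$ is a type of
$\cG$, and
\[ A^r:(a:A^\cT)\to A\bu(\varepsilon a)\to U \]
is defined over $R$. A term is a triple $(a,a\bu,a^r)$, where $(Fa,a\bu)$ is a term of
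$\cG$ and $a^r:A^r(a,a\bu)$ is a section over $R$. Put
\[ \widehat A\triangleq(a:A^\cT)\times(a\bu:A\bu(\varepsilon a))\times A^r(a,a\bu), \]
and let $k_A:\widehat A\to\widetilde A$ be the map
$(a,a\bu,a^r)\mapsto(\varepsilon a,a\bu)$ over $R$. The extended context is
$(\Gamma.A,W.\widetilde A,R.\widehat A)$. As in Construction~\ref{con:glued}, we obtain
a $\SP$-CwF from $\One^r\triangleq1$ and
\begin{align*}
\Sigma(A,B)^r((a,b),(a\bu,b\bu))&\triangleq(a^r:A^r(a,a\bu))\times B^r(\hat a,b,b\bu),\\
\Pi(A,B)^r(f,f\bu)&\triangleq(\hat a:\widehat A)\to B^r(\hat a,f(a),f\bu(k_A\hat a)),
\end{align*}
where $\hat a=(a,a\bu,a^r)$. It has morphisms to $\cT$ and to $\cG$ that agree over
$\cC$.

\begin{defi}
A context $(\Gamma,W,R)$ is \emph{good} if $R\to H\Gamma$ is an equivalence and
$R\to W$ is connected. A type over it is \emph{good} if, over $R$,
\begin{enumerate}
\item[(i)] $\widehat A\to A^\cT$ is an equivalence, and
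\item[(ii)] $k_A:\widehat A\to\widetilde A$ is connected.
\end{enumerate}
\end{defi}

For a good type, the pullback of $A\bu$ to $R$ is the modal factor of
$\varepsilon:A^\cT\to A^\cC$.

\begin{lem}\label{lem:good}
The good contexts and good types, with all their morphisms and terms, form a $\SP$-CwF
$\cR$.
\end{lem}
\begin{proof}
Equivalences and connected maps are closed under composition and homotopy pullback.
This gives closure under substitution, context extension and $\Sigma$. The empty
context and $\One$ are good.

Let $A$ be a good representable type and $B$ a good type over it, and write $P$ for
$\Pi(A,B)$. Since $k_A$ is connected and $B\bu$ is modal, restriction gives an
equivalence
\begin{equation}\label{eq:restrict}
P\bu(g)\ \longrightarrow\
\bigl((\hat a:\widehat A)\to B\bu(k_A\hat a,\,g(\varepsilon a))\bigr)
\end{equation}
of families over $R$ and $g:P^\cC$. So the fibre of $\widehat P\to P^\cT$ over $f$ is
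equivalent to the product over $\hat a$ of the fibres of $\widehat B\to B^\cT$ over
$f(a)$. These are contractible, which proves (i).

For (ii), application gives a commutative square
\[
\begin{array}{ccc}
\widehat P&\longrightarrow&(\hat a:\widehat A)\to\widehat B(\hat a)\\[2pt]
{\scriptstyle k_P}\big\downarrow\phantom{\scriptstyle k_P}&&
  \phantom{\scriptstyle k_B\circ-}\big\downarrow{\scriptstyle k_B\circ-}\\[4pt]
\widetilde P&\longrightarrow&(\hat a:\widehat A)\to\widetilde B(k_A\hat a).
\end{array}
\]
As $\widehat A\to A^\cT$ is an equivalence, products over $\widehat A$ are products over
$A^\cT$ in $\cX$. The top map is an equivalence, by (i) for $P$ and $B$ and the first
isomorphism of Lemma~\ref{lem:comma}(3). The bottom map is an equivalence, by the second
isomorphism and~\eqref{eq:restrict}. The right map is connected, by (ii) for $B$ and the
last part of Lemma~\ref{lem:comma}(3). Hence $k_P$ is connected.
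\end{proof}

\begin{lem}\label{lem:tfib}
The projection $\cR\to\cT$ is a trivial fibration.
\end{lem}
\begin{proof}
Let $(\Gamma,W,R)$ be good, and let $\Gamma\vdash A$ be a type or a representable type.
The modal factor $Z$ of $R.A^\cT\to R.A^\cC$ is local, by Lemmas~\ref{lem:comma}(2)
and~\ref{lem:factorlocal}. The map $R.A^\cC\to W.A^\cC$ is connected. By
Lemma~\ref{lem:descent}, $Z$ is the pullback of a local map $Z'\to W.A^\cC$. The
composite $R.A^\cT\to Z\to Z'$ is connected, so $Z'$ is the modal factor of a map
between small objects, and is small. Present $Z'$ by a family $A\bu$, and present the
map $R.A^\cT\to Z'$ by a section $\theta(a):A\bu(\varepsilon a)$. Then
$A^r(a,a\bu)\triangleq\Path(\theta(a),a\bu)$ defines a good type over $A$.

Now let $(A,A\bu,A^r)$ be any good type and let $\Gamma\vdash a:A$. By (i) there are
sections $a_1:A\bu(Fa)$ and $\rho:A^r(a,a_1)$ over $R$. Since $R\to W$ is connected and
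$A\bu$ is modal, $a_1$ is fibrewise homotopic to the restriction of a section $a\bu$ over
$W$. Lifting this homotopy to the fibration $A^r$ turns $\rho$ into a section
$a^r:A^r(a,a\bu)$.
\end{proof}

As $\cT$ is cofibrant, $\cR\to\cT$ has a section
$\Gamma\mapsto(\Gamma,W_\Gamma,R_\Gamma)$. Let $I:\cT\to\cG$ be its composite with
$\cR\to\cG$. It lifts $F$. We speak of instances in $\cG$ with respect to $I$.

\begin{lem}\label{lem:thin}
In $\cG$, instances of contractible types of $\cT$ are thin, and $\Lift(p)$ is thin for
every homotopy $p$ in an instance.
\end{lem}
\begin{proof}
Let $\Gamma\vdash Y$ be contractible. Then $Y^\cT\to Y^\cC$ is connected by
Lemma~\ref{lem:comma}(2), so its modal factor is an equivalence. Thus $Y\bu$ becomes
contractible after pullback along the connected map
$R_\Gamma.Y^\cC\to W_\Gamma.Y^\cC$. By Lemma~\ref{lem:descent} it is contractible.

Let $x$ be a term of an instance $A$. Reordering gives an isomorphism of types
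\[ \bigl((y,p):(y:A)\times(x\sim y)\bigr)\times\Lift(p)\ \cong\
   \bigl((y,q):\Sing(x)\bigr)\times\Sing(\varphi(q)). \]
The right side is thin by Proposition~\ref{prop:id}(1) and (2). The type
$(y:A)\times(x\sim y)$ is thin by the first part. By Proposition~\ref{prop:id}(3),
$\Lift(p)$ is thin for the variable $p$, and hence for every $p$.
\end{proof}

\subsection{Proof of the embedding theorem}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Apply the above to the $\infty$-congruence $\cC$. By Proposition~\ref{prop:id}, $I$
extends to a morphism $\cT^\infty\to\cG$ of $\SPI$-CwFs over $\cC$. We extend it along
the presentation of $\cC$ by transfinite induction. Each new generator is a term whose
type is sent to a thin type, by Lemma~\ref{lem:thin} and Proposition~\ref{prop:id}(2).
Its image in $\cC$ therefore lifts to $\cG$. We obtain a section
$c\mapsto(c,W_c)$ of $\cG\to\cC$ that extends $I$.

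Let $\Gamma$, $A$, $c$ and $t$ be as in the statement. Let $\pi:c\to F\Gamma$ be the
projection and put $b=(c,\Gamma,\pi)$. The element $\mathrm{id}_\Gamma$ of $(H\Gamma)(b)$
lifts to a vertex of $R_\Gamma(b)$, whose image $w\in W_\Gamma(b)$ lies over $\pi$. The
types of the cylinder are sent to thin types, so
$W_c\to W_\Gamma\times_{NF\Gamma}Nc$ is a trivial fibration of $\cE$. Lift
$(w,\mathrm{id}_c)$ to $W_c(b)$ and evaluate $t\bu$ there. This gives a section of the
family $A\bu(t)$ pulled back to $\y b$ along $(w,\mathrm{id}_c)$. By goodness, that
family is the modal factor of the fibre of $\varepsilon:A^\cT\to A^\cC$ over $t$, which
is the map
\[ \nu:\y(c,\ \Gamma.A,\ (\pi,t))\longrightarrow\y b. \]

Let $Z\subseteq\y b$ be the sieve of those $(v,u):(c',\Gamma',s')\to b$ for which there
are a term $\Gamma'\vdash t_0:A[u]$ of $\cT$ and a homotopy $(Ft_0)[s']\sim t[v]$ over
$c'$. The map $\nu$ factors through $Z$: take for $t_0$ the variable of type $A$.

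We claim that $Z\to\y b$ is modal. Let $(c'.K,\Gamma'.K',s'')\to(c',\Gamma',s')$ be an
acyclic fibration, and suppose that its composite with $(v,u)$ lies in $Z$, with witness
$t_0$. We must show that $(v,u)$ lies in $Z$. Choose sections $e$ of $c'.K\to c'$ and
$e'$ of $\Gamma'.K'\to\Gamma'$. Since $K'$ is contractible, there is a homotopy
$t_0[e']\sim t_0$ over $\Gamma'.K'$ in $\cT$. Substituting $s''e$ in this homotopy and
$e$ in the given one, we get
\[ F(t_0[e'])[s']\ \sim\ (Ft_0)[s''e]\ \sim\ t[v], \]
which proves the claim.

The modal factor of $\nu$ therefore maps to $Z$ over $\y b$. Since it has a section, $Z$
contains the identity of $b$. This is the statement of the theorem.
\end{proof}

\section{Contractible extensions and strictification}\label{sec:contractible}

\subsection{Extensions by contractible sorts}

\begin{thm}\label{thm:contractible}
Let $\cT'$ be obtained from $\cT$ by adjoining operations $\Gamma_i\vdash y_i:Y_i$,
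where the $Y_i$ are contractible types of $\cT$. Then $\cT\to\cT'$ is a Morita
equivalence, and $\cT'$ satisfies external univalence for the same homotopy relations.
\end{thm}
\begin{proof}
The CwF $\cC_1=(\cT')^\infty$ is an $\infty$-congruence on $\cT$. So is the CwF $\cC_2$
obtained from it by marking the generic homotopy $(x,y:A,\ p:x\sim y)\vdash p$ of every
type $A$ of $\cT$. In $\cC_2$, the map $\varphi$ is an equivalence for every instance.
Instances and cylinders are taken with respect to $\cT$, and we omit the morphisms
$\cT\to\cT'\to\cC_2$ from the notation.

\emph{Step 1: the conclusion of Theorem~\ref{thm:embedding} holds for $\cT\to\cT'$.}
Apply the theorem in $\cC_1$, and send the resulting homotopy along the morphism
$\cC_1\to(\cT')^1$ that extends $L$. By Proposition~\ref{prop:ext}, its image comes
from $\cT'$. In particular, $\cT\to\cT'$ is a Morita equivalence.

\emph{Step 2: every context of $\cT'$ is a retract of a cylinder.} Every type of $\cT'$
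is isomorphic to a telescope of instances. This follows by induction on types from
Lemma~\ref{lem:instances} and the distributivity of $\Pi$ over $\Sigma$. If $\Delta$ is
a retract of $\Delta_1$, then an extension of $\Delta$ by an instance is a retract of an
extension of $\Delta_1$ by an instance. So it suffices to treat $\Delta.A[\tau]$, where
$\Delta$ is a cylinder over some $\Gamma$. By Step~1 there is $h:\tau_0\sim\tau$ with
$\tau_0$ a morphism of $\cT$ out of $\Gamma$. The context
\[ \Delta.\,(a_0:A[\tau_0]).\,\bigl((a:A[\tau])\times(h_*a_0\sim a)\bigr) \]
is isomorphic to a cylinder over $\Gamma.A[\tau_0]$. Its projection to $\Delta.A[\tau]$
has a section, with $a_0=h^*a$.

\emph{Step 3: if $\Delta\vdash B$ is a type of $\cT'$, every term $t$ of $B$ in $\cC_2$
is identified with a term of $\cT'$.} First let $B=A[\tau]$ be an instance. The statement
passes to retracts of contexts, so we may assume that $\Delta$ is a cylinder. Take
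$h:\tau_0\sim\tau$ in $\cT'$ as in Step~2. Theorem~\ref{thm:embedding} for $\cC_2$ gives
a term $t_0$ of $\cT$ with $t_0\sim h^*t$. Then $h_*t_0$ is a term of $\cT'$ that is
homotopic to $t$, hence identified with $t$. For a telescope, treat the first component,
transport the others along the identification, and continue.

\emph{Step 4: every type of $\cC_2$ over a context $\Delta$ of $\cT'$ is equivalent to a
type of $\cT'$, and likewise for representable types.} First consider a type
$x\simeq y$, where $x$ and $y$ are terms of a telescope of instances in $\cT'$. We use
induction on its length. The type $(a,b)\simeq(a',b')$ is equivalent to
$(p:a\sim a')\times(b_p\simeq b')$, where $b_p$ is the transport of $b$ along
$\varphi^{-1}(p)$. By Step~3 over $\Delta.(a\sim a')$, we may replace $b_p$ by a term of
$\cT'$, and the induction hypothesis applies.

For general types we use induction on the description in Lemma~\ref{lem:generation}. In
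an instance $A[\tau]$, Step~3 lets us replace $\tau$ by a morphism of $\cT'$. This
covers representable types. In $\Sigma(A,B)$ and $\Pi(A,B)$, we replace $A$, and then
$B$ over the extended context; both type formers respect equivalences. In an identity
type, we replace the underlying type and then the endpoints, which reduces to the first
case.

\emph{Step 5: external univalence.} For a type $A$ of $\cT'$, choose a type $P_A(x,y)$
of $\cT'$ that is equivalent to $x\simeq y$ in $\cC_2$. By Step~3, choose
$r:P_A(x,x)$ in $\cT'$ corresponding to $\refl$ up to identification. After any
substitution, $(P_A,r)$ has an eliminator with a weak computation rule in $\cC_2$. Given
a motive $B$ and a term $d$ in $\cT'$, Step~3 replaces the eliminator by a term $j$ of
$\cT'$. The type $P_{B(x,r)}(j(x,r),d)$ is inhabited in $\cC_2$, hence in $\cT'$. So the
$P_A$ are weakly stable identity types. By Step~3 again, a type of $\cT'$ is contractible
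for them as soon as it is contractible in $\cC_2$. This gives function extensionality and
the contractibility of $(y:S(\sigma))\times(x\sim y)$.
\end{proof}

\subsection{Strictification and embedding into homotopy type theory}

A morphism from $\cT$ to a CwF with identity types is a \emph{univalent internal model}
if it sends the types $(y:S(\sigma))\times(x\sim y)$ to contractible types.

\begin{thm}\label{thm:strict}\hfill
\begin{enumerate}
\item There is a morphism from $\cT$ to a $\SPI$-CwF that preserves identity types up to
  equivalence, is surjective on types up to equivalence, and is surjective on terms up
  to identification.
\item There are a model $\cM$ of homotopy type theory, with all $\Pi$-types and
  univalent universes, and a univalent internal model $\cT\to\cM$ that is surjective on
  terms up to identification.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), take $\cT\to\cC_2$ from the previous proof, with $\cT'=\cT$.

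For (2), apply Section~\ref{sec:gluing} with $\cC$ the terminal CwF, so that $\cB=\cT$.
Choose $\kappa$ above infinitely many large enough inaccessibles. The CwF $\cM$ on $\cE$
whose types are the maps into $U$ is a model of homotopy type theory~\cite{Shu19}; we
regard all its types as representable. If we use its classifying maps for $\One$,
$\Sigma$ and $\Pi$, then $\cG$ is a sub-$\SP$-CwF of $\cM$. The morphism $I:\cT\to\cM$ is
univalent by Lemma~\ref{lem:thin}.

Acyclic fibrations of $\cT$ have sections, so monomorphisms of $\cX$ are modal.
Connected maps are therefore objectwise surjective on components. Let $m$ be a section of
$A\bu$ over $W_\Gamma$. Choose a section $\y\Gamma=H\Gamma\to R_\Gamma$ and pull
everything back along it. By (ii), there is a vertex $(a,a_1,\rho)$ of $\widehat A$ over
$\mathrm{id}_\Gamma$ with $a_1$ homotopic to $m$. Here $a$ is a term $\Gamma\vdash a:A$.
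By (i), $a_1$ is also homotopic to $a\bu$. Since $\y\Gamma\to W_\Gamma$ is connected,
$a\bu$ and $m$ are homotopic over $W_\Gamma$.
\end{proof}

\section{Proof of the coherence theorem}\label{sec:coherence}

The implication (3)$\Rightarrow$(4) of Theorem~\ref{thm:coherence} is trivial. We prove
(4)$\Rightarrow$(1), (1)$\Rightarrow$(2) and (2)$\Rightarrow$(3). Call a context of an
$\infty$-congruence \emph{admissible} if it has the form $F\Gamma.A_1\dots A_n$ with all
$A_i$ representable.

\subsection{From truncatedness to conservativity}

The strategy of building a model of $\cT_E$ from a quotient is that of
Hofmann~\cite{Hof95} and Bocquet~\cite[\S8]{Boc23a}. We give a proof by gluing, which
applies to every $\infty$-congruence for $E$.

\begin{proof}[Proof of (4)$\Rightarrow$(1)]
Let $(\cC,G)$ be as in (4). By function extensionality, every loop over an admissible
context is identified with $\refl$. Let $\cH$ be the category of admissible contexts and
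morphisms up to identification. For $d\in\cC$, let $Qd$ be the presheaf of sets on $\cH$
of morphisms into $d$ up to identification. For $\Delta\in\cT_E$, put
$N'\Delta=\cT^1_E(G-,L\Delta)$. Since $G$ sends identified morphisms to equal ones, this
is a presheaf on $\cH$, and $G$ gives natural maps $QF\Gamma\to N'\Gamma$ for
$\Gamma\in\cT$.

For $\sigma:c\to d$ with $c$ admissible and $d\vdash A$, we have:
\begin{equation}\label{eq:fibre}
\text{the fibre of $Q(d.A)\to Qd$ over $[\sigma]$ is $\Tm(c,A[\sigma])/{\simeq}$.}
\end{equation}
Indeed, by transport every element of the fibre has the form $[\sigma,a]$. An
identification $(\sigma,a)\simeq(\sigma,a')$ lies over a loop at $\sigma$, which is
trivial, so it yields $a\simeq a'$. It follows that $Q$ preserves pullbacks of
projections. For $\Gamma\vdash A$ in $\cT$, write $A^Q$ for the dependent presheaf
$QF(\Gamma.A)$ over $QF\Gamma$. For $\Delta\vdash A$ in $\cT_E$, write $A^N$ for
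$N'(\Delta.A)$ over $N'\Delta$.

Let $\cG'$ be the gluing of $\cT_E$ along $N'$~\cite{KHS19}. Its contexts are pairs
$(\Delta,W\to N'\Delta)$, and its types are pairs $(A,A\bu)$ with $A\bu$ a dependent
presheaf of sets over $W.A^N$. It is a $\SP$-CwF over $\cT_E$, with the formulas of
Construction~\ref{con:glued}. Let $\cR'$ be the CwF whose contexts are a context $\Gamma$
of $\cT$, a context $(\Gamma,W)$ of $\cG'$, and an isomorphism $W\cong QF\Gamma$ over
$N'\Gamma$. Its types are a type $A$ of $\cT$, a type $(A,A\bu)$ of $\cG'$, and an
isomorphism $(a:A^N)\times A\bu(a)\cong A^Q$ over $A^N$. Its terms are a term $a$ of
$\cT$ and a term $(a,a\bu)$ of $\cG'$ that corresponds to $QFa$.

The CwF $\cR'$ inherits $\One$ and $\Sigma$ from $\cT$ and $\cG'$. We check that it
inherits $\Pi$. Over $[\sigma]$ at stage $c$, the presheaf $A^Q$ of a representable type
is represented by the admissible context $c.A[\sigma]$. Hence application gives
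isomorphisms
\[ \Pi(A,B)^N\cong\bigl((a:A^Q)\to B^N(Ga)\bigr),\qquad
   \Pi(A,B)^Q\cong\bigl((a:A^Q)\to B^Q(a)\bigr), \]
where the second uses~\eqref{eq:fibre} and function extensionality. The fibre of
$\Pi(A,B)^Q\to\Pi(A,B)^N$ over $f$ is therefore the product over $a:A^Q$ of the fibres of
$B^Q\to B^N$ over $f(Ga)$. This is $\Pi(A,B)\bu(f)$, naturally in the context and
compatibly with application.

The projection $\cR'\to\cT$ is a trivial fibration: for a type take the fibres of
$A^Q\to A^N$, and for a term take $QFa$. By cofibrancy, we obtain a morphism
$\cT\to\cG'$ over $\cT_E$ whose second component is isomorphic to $QF$ over $N'$.

Let $\Gamma\vdash p:x\sim y$ be in $E$. An element of $\Lift(p)$ gives, by $\J$, an
identification $(y,p)\simeq(x,\hrefl)$ in $\cC$. These two terms thus have the same image
under $QF$. They have the same image in $\cT_E$, hence also in $\cG'$. By the universal
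property of $\cT_E$, the morphism $\cT\to\cG'$ extends to a section of $\cG'\to\cT_E$.

Finally, let $\Gamma\vdash A$ be a type of $\cT$ and $t$ a term of $A$ in $\cT_E$. Its
image in $\cG'$ is a section of $QF(\Gamma.A)\to QF\Gamma$ lying over $N't$. Evaluating at
$[\mathrm{id}_{F\Gamma}]$ and using~\eqref{eq:fibre}, we find a term
$F\Gamma\vdash t':FA$ with $Gt'=Lt$. Theorem~\ref{thm:embedding} gives a term $t_0$ of
$\cT$ and a homotopy $Ft_0\sim t'$. Its image under $G$ comes from a homotopy
$t_0\sim t$ in $\cT_E$, since $L$ is bijective on terms.
\end{proof}

\subsection{From conservativity to truncatedness}

Now let $(\cC,G)$ be complete.

\begin{proof}[Proof of (1)$\Rightarrow$(2)]
We first show that for an instance $A[\tau]$ over $F\Gamma$, every term $t$ of
$G(A[\tau])$ is in the image of $G$. Theorem~\ref{thm:embedding} gives
$h:F\tau_0\sim\tau$. The term $(Gh)^*t$ has type $L(A[\tau_0])$, so it comes from
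$\cT_E$. By (1) and Lemma~\ref{lem:alltypes}, it is homotopic to the image of a term
$t_0$ of $\cT$. Put $a=h_*(Ft_0)$. Then there is a homotopy $k:Ga\sim t$. The type
$(y:A[\tau])\times(a\sim y)$ is an instance of a contractible type, so by (C1) the pair
$(t,k)$ lifts to $\cC$.

Now let $q:x\simeq x$ be a loop in an instance over $F\Gamma$. Equality reflection gives
$G\varphi(q)=\hrefl$. By the first paragraph, applied to the instance
$\varphi(q)\sim\hrefl$, there is a homotopy $\theta:\varphi(q)\sim\hrefl$ with
$G\theta=\hrefl$. By (C2), $\Lift(\theta)$ is inhabited. Hence
$\varphi(q)\simeq\hrefl$.
\end{proof}

\begin{proof}[Proof of (2)$\Rightarrow$(3)]
Write $\Omega^n(A,x)$ for the iterated loop types of $\simeq$. Call a type $A$ over an
admissible context \emph{flat} if, for every term $x$ of $A$ and every $n\geq1$, every
term of $\Omega^n(A,x)$ in that context is identified with $\refl$. We show that all types
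over admissible contexts are flat.

First consider the instances over a context $F\Gamma$. We use induction on $n$, for all
of them at once. By (C2), the fibre of $\varphi:(x\simeq x)\to(x\sim x)$ over $\hrefl$ is
contractible. By (2), every loop $q$ gives an element of this fibre, as does $\refl$. So
$q\simeq\refl$, which is the case $n=1$. Contractibility of the fibre also shows that
$\varphi$ induces equivalences
\[ \Omega^{n+1}(A,x)\longrightarrow\Omega^n(x\sim x,\ \varphi(\refl))
   \qquad(n\geq1). \]
Since $x\sim x$ is again an instance, this is the induction step.

Next let $A$ be an instance over $F\Gamma.A_1\dots A_m$. Its product over the
representable types $A_i$ is an instance over $F\Gamma$, by Lemmas~\ref{lem:instances}
and~\ref{lem:generation}. Products commute with $\Omega^n$ by function extensionality, so
$A$ is flat.

The general case follows by induction on the description in Lemma~\ref{lem:generation}.
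The type $\One$ is flat. For $\Sigma$, use the fibre sequence
\[ \Omega^n(B(a),b)\longrightarrow\Omega^n(\Sigma(A,B),(a,b))
   \longrightarrow\Omega^n(A,a). \]
For $\Pi(A,B)$, use function extensionality and the flatness of $B$ over the extended
context, which is admissible. For identity types, use the equivalence between
$\Omega^n(x\simeq y,q)$ and $\Omega^{n+1}(A,x)$.
\end{proof}

\section{Future directions}\label{sec:future}

\subsection{Base theories with equations}

Cofibrancy enters the embedding theorem only once, to split the trivial fibration of
Lemma~\ref{lem:tfib}. The theorem therefore holds for a theory with equations whenever
these equations can be realized strictly in $\cR$. We do not know which theories have
this property.

\subsection{Constructivity}

The development in~\cite{Boc23a} is constructive, whereas we use choice and the injective
model structure. The arguments of Section~\ref{sec:local} are formal, and it would be
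interesting to carry out Section~\ref{sec:gluing} in a constructive model of higher
presheaves. This could give explicit translations from $\cT_E$ to $\cT$.

\subsection{Checking the criterion}

By Theorem~\ref{thm:coherence}, every conservativity problem for an equational extension
of $\cT$ is equivalent to a truncatedness problem. Homotopy normalization~\cite{Uem22} is
one approach to such problems. For overlapping equations, it is natural to ask whether a
$0$-truncated $\infty$-congruence can be described directly in terms of critical
branchings.

\end{document}
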